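\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathcal{A}} \def\cB{\mathcal{B}} \def\cC{\mathcal{C}}
\def\cD{\mathcal{D}} \def\cG{\mathcal{G}} \def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}} \def\cN{\mathcal{N}} \def\cS{\mathcal{S}}
\def\cT{\mathcal{T}} \def\fA{\mathfrak{A}}
\def\PP{\mathbb{P}}  \def\EE{\mathbb{E}}
\def\Rb{R_{\bullet}} \def\Rw{R_{\circ}}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Bern}{Bern}

\title[Sampling planar graphs by size-biasing]
{Uniform random sampling of planar graphs\\ by size-biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fusy's theorems on the uniform random generation of
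labelled planar graphs. The expected time is linear for approximate size,
quadratic for exact size, and $O(n^{5/2})$ when the number of edges is also
prescribed exactly. The proof follows a single property through the
decomposition of planar graphs by connectivity: an object can be drawn in
expected time $O(1)$, and its size-biased version in expected time
$O(\sqrt n)$. Two elementary lemmas show that rejection and branching preserve
this property. No grammar is differentiated, and no singular expansion of an
intermediate family is used.
\end{abstract}

\maketitle

\section{Introduction}

The graphs of this article are simple and labelled, and a graph is planar if it
has a drawing in the plane without crossings. Gim\'enez and Noy~\cite{GN} have
determined the asymptotic number of planar graphs and the limit laws of several
parameters. To explore other parameters, or to test algorithms, one wants to
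draw large planar graphs uniformly at random.

The first generator, due to Denise, Vasconcellos and Welsh~\cite{DVW}, is a
Markov chain that inserts and deletes edges; it is uniform only in the limit.
Bodirsky, Gr\"opl and Kang~\cite{BGK} achieved exact uniformity by applying the
recursive method to the decomposition of graphs by connectivity, with a
preprocessing time of about $n^7$. Fusy~\cite{Fusy} combined the same
decomposition with the Boltzmann samplers of Duchon, Flajolet, Louchard and
Schaeffer~\cite{DFLS}, and obtained the two theorems below.

Linear time at exact size has since been reached in neighbouring settings.
Panagiotou, Ramzews and Stufler~\cite{PRS} treat subcritical graph classes,
which do not include planar graphs. Fusy and Pivoteau~\cite{FP} treat
composition schemes, including families of planar maps, with an output that is
only asymptotically uniform. We know of no earlier proof of the following
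statements other than Fusy's, and our purpose is to give a simpler one.

\begin{theorem}[Prescribed number of vertices]\label{thm:one}
Let $n\geq1$ and $0<\epsilon<1$. There is a sampler $\fA_n$ that returns a
uniform planar graph with $n$ vertices in expected time $O(n^2)$. There is a
sampler $\fA_{n,\epsilon}$ that returns, in expected time $O(n/\epsilon)$, a
planar graph whose number of vertices lies in $[n(1-\epsilon),n(1+\epsilon)]$
and which is uniform given that number.
\end{theorem}

\begin{theorem}[Prescribed numbers of vertices and edges]\label{thm:two}
Fix $\mu\in(1,3)$ and $0<\epsilon<1$, and let $n\to\infty$. There is a sampler
$\overline{\fA}_{n,\mu}$ that returns a uniform planar graph with $n$ vertices
and $\lfloor\mu n\rfloor$ edges in expected time $O_\mu(n^{5/2})$. There is a
sampler $\overline{\fA}_{n,\mu,\epsilon}$ that returns, in expected time
$O_\mu(n/\epsilon)$, a planar graph whose numbers $k$ of vertices and $m$ of
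edges satisfy $|k-n|\leq\epsilon n$ and $|m/k-\mu|\leq\epsilon\mu$, and which
is uniform given $(k,m)$.
\end{theorem}

\noindent (For $\epsilon\geq1$, the one-vertex graph solves both approximate
problems.)

\smallskip

\emph{Complexity model.} We use the real-arithmetic model of~\cite{Fusy}.
Arithmetic operations, elementary random choices and elementary operations on
graphs have unit cost. An oracle supplies the values of the generating
functions of the decomposition and of their derivatives, as well as the tuning
constants $\rho(y)$ and $y(\mu)$ of Theorem~\ref{thm:GN}. For each $n$ we need
a bounded number of these values, listed in Remark~\ref{rk:oracle}.

\section{Overview}

We keep Fusy's general plan. A Boltzmann planar graph with two marked vertices
is drawn repeatedly, just below the radius of convergence, until its size is
right. The decomposition, the choice of the parameter and the early
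interruption of binary trees (Lemma~\ref{lem:J}) also come from~\cite{Fusy}.
The classical results that we quote are stated in Section~\ref{sec:decomp};
all of them are inputs of~\cite{Fusy} too.

What changes is the construction and analysis of the marked sampler, which is
the hard part of~\cite{Fusy}. There each grammar is differentiated, and the
costs of more than twenty samplers are bounded in turn. This requires the
singular behaviour of every intermediate family and the criticality of two
composition schemes.

We regard the second mark as a bias by size, and we call a random object
\emph{fast} if it costs $O(1)$ and its size-biased version costs $O(\sqrt n)$.
This property passes through rejection (Lemma~\ref{lem:rej}) and branching
(Lemma~\ref{lem:br}), so it travels along the chain
\[
\begin{array}{c}
\text{dissections}\xrightarrow{\text{ rejection }}
\text{3-connected}\xrightarrow{\text{ branching }}
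\text{networks}\xrightarrow{\text{ rejection }}\text{blocks}\\[1mm]
\xrightarrow{\text{ branching }}\text{connected}
\xrightarrow{\text{ both }}\text{planar}.
\end{array}
\]
The two lemmas need only bounds on moments. These travel in the opposite
direction (Lemma~\ref{lem:sizes}), because each object of the chain can be
completed into a planar graph of at least comparable size. The only analytic
input is therefore the final counting result of Gim\'enez and Noy.

The branching lemma is an algorithmic form of the spine construction of
size-biased Galton--Watson trees~\cite{LPP,KLPP}. Viewing the decomposition of
planar graphs as a branching process is also an established idea; see for
instance Stufler~\cite{St}.

\section{Boltzmann samplers}

\subsection{Definitions}
In our classes of graphs all vertices are labelled, except possibly a root or
an ordered pair of poles. The \emph{size} $|\gamma|$ of a graph counts all its
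vertices. At parameters $(x,y)$, a graph with $k$ labelled vertices and $m$
edges has \emph{monomial} $x^ky^m$ and \emph{weight} $x^ky^m/k!$. The total
weight of a class $\cA$ is written $A$. When it is finite, $\Gamma\cA$ denotes
a random element of $\cA$ with probability proportional to the weight. Our
programs ignore labels: a program draws $\Gamma\cA$ if its output, labelled
uniformly at random, has this law.

\subsection{Sampling rules}\label{sec:rules}
We recall the usual rules~\cite{DFLS,Fusy}, with their proofs. Imagine that
each labelled vertex receives an independent uniform number in $[0,1]$, whose
rank is its label. The $k$-subsets of $[0,1]$ have volume $1/k!$, so the
\emph{density} of $\Gamma\cA$ at a graph is its monomial divided by $A$.

\begin{itemize}
\item \emph{Product.} Densities of independent parts multiply, and so do
monomials.
\item \emph{Set.} Draw $\Pois(A)$ independent copies of $\Gamma\cA$, where
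every graph of $\cA$ has a labelled vertex. A given set of $r$ graphs arises in
$r!$ orders, so its density is $e^{-A}(A^r/r!)\,r!\,A^{-r}=e^{-A}$ times the
product of the monomials.
\item \emph{Substitution.} Draw a core with edge parameter $A$, and replace
each edge by an independent $\Gamma\cA$. The factor $A$ of each edge cancels
the normalisation of the graph that replaces it. The same holds if the core has
vertex parameter $xA$ and a copy of $\Gamma\cA$ is attached at each labelled
vertex.
\item \emph{Unrooting.} Giving a number to a root or a pole leaves the density
unchanged. A graph obtained in several ways receives the sum of the densities.
\end{itemize}

Hence a unique decomposition by products, sets and substitutions yields a
program with the correct law. For a recursive decomposition, induction on the
number of steps shows that each graph gets its correct probability. These
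probabilities sum to $1$, so the program stops almost surely.

\subsection{Size-biasing}
From now on, random objects depend on the target size $n$, while implied
constants do not. Objects range over countable sets and have positive integer
sizes. Producing an object takes time at least its size. The \emph{size-biased
version} $\widehat X$ of $X$ is defined by
\[
\PP(\widehat X=\gamma)=\frac{|\gamma|\,\PP(X=\gamma)}{\EE|X|}.
\]

\begin{definition}
The random object $X$ is \emph{fast} if $X$ can be drawn in expected time
$O(1)$ and $\widehat X$ can be drawn in expected time $O(\sqrt n)$. In
particular $\EE|X|=O(1)$.
\end{definition}

For example, let $r$ have law $\Pois(\lambda)$ with $\lambda=O(1)$. A list of
$r$ items, with size $1+r$, is fast. Indeed, its biased version is obtained by
adding one item with probability $\lambda/(1+\lambda)$. We call it a
\emph{Poisson list}.

We shall use Wald's argument freely. If each call made by a program has
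expected cost at most $c$ given the past, then all calls together have expected
cost at most $c$ times their expected number. (Sum over $k$ the expected cost
of the $k$th call, counted as zero if there is none.)

\begin{lemma}[Rejection]\label{lem:rej}
Let $X$ be fast and let $K$ be a constant. Let $\Phi$ be a randomised procedure
which, on input $\gamma$, runs in time $O(|\gamma|)$ and either rejects or
returns an object of size at most $K|\gamma|$. Suppose that $\Phi(X)$ is
accepted with probability $q=\Omega(1)$. Then $Y$, defined as $\Phi(X)$
conditioned on acceptance, is fast.
\end{lemma}

\begin{proof}
To draw $Y$, repeat $\Phi(X)$ until it is accepted. To draw $\widehat Y$,
repeat the following trial: draw $\gamma\leftarrow\widehat X$, apply $\Phi$,
and keep the result $\delta$, if any, with probability $|\delta|/(K|\gamma|)$.
A trial has expected cost $O(\sqrt n)$ and returns $\delta$ with probability
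\[
\sum_\gamma\frac{|\gamma|\,\PP(X=\gamma)}{\EE|X|}\,
\PP(\Phi(\gamma)=\delta)\,\frac{|\delta|}{K|\gamma|}
=\frac{q\,|\delta|\,\PP(Y=\delta)}{K\,\EE|X|}.
\]
This is proportional to the law of $\widehat Y$, and the sum over $\delta$ is
at least $q/(K\,\EE|X|)=\Omega(1)$.
\end{proof}

Nothing is assumed about the acceptance of large objects. To check the
hypothesis on $q$, one small object is enough.

\subsection{Branching}
A \emph{branching scheme} consists of a fixed finite set of types and, for each
type $\alpha$, a random \emph{piece} $P_\alpha$. A piece $p$ is an object with
a list of at most $3|p|$ \emph{slots}, each of which has a type. The random
tree $\tau_\alpha$ is grown by drawing $P_\alpha$ and filling each slot of type
$\beta$ with an independent copy of $\tau_\beta$. Its size is the sum of the
sizes of its pieces.

\begin{lemma}[Branching]\label{lem:br}
Suppose that, for every type $\alpha$,
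\begin{enumerate}
\item[(a)] the piece $P_\alpha$ is fast;
\item[(b)] the tree $\tau_\alpha$ is almost surely finite, and can be assembled
in linear time into an object $X_\alpha$ of size $\Theta(|\tau_\alpha|)$;
\item[(c)] $\EE|X_\alpha|=O(1)$.
\end{enumerate}
Then every $X_\alpha$ is fast.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rej}, applied to the assembly, it suffices to show that
$\tau_\alpha$ is fast. Put $h_\alpha=\EE|\tau_\alpha|$ and
$\bar h=\max_\alpha h_\alpha$, so that $\bar h=O(1)$. Growing $\tau_\alpha$
takes at most $\bar h$ pieces on average, hence expected time $O(1)$.

For a piece $p$, let $h(p)$ be $|p|$ plus a term $h_\beta$ for each slot of
type $\beta$. Then
\begin{equation}\label{eq:h}
\EE\,h(P_\alpha)=h_\alpha,\qquad |p|\leq h(p)\leq(1+3\bar h)|p|.
\end{equation}
The following procedure builds a tree with one marked piece.

\medskip
\noindent\fbox{\begin{tabular}{ll}
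$\textsc{Spine}(\alpha)$:& repeat $p\leftarrow\widehat P_\alpha$ until
 $\Bern\big(h(p)/((1+3\bar h)|p|)\big)$;\\
& select $p$ itself, with probability $|p|/h(p)$, or one of its slots,\\
& \quad each slot of type $\beta$ having probability $h_\beta/h(p)$;\\
& if $p$ is selected, mark it;\\
& if a slot of type $\beta$ is selected, fill it with $\textsc{Spine}(\beta)$;\\
& fill each other slot with an independent tree of its type.
\end{tabular}}
\medskip

The first line yields $p$ with probability $\PP(P_\alpha=p)h(p)/h_\alpha$. We
claim that a tree $t$ with marked piece $v$ is returned with probability
$\PP(\tau_\alpha=t)\,|v|/h_\alpha$. Let $p$ be the top piece of $t$. Compared
with the ordinary growth of $t$, the procedure introduces the factor
\[
\frac{h(p)}{h_\alpha}\cdot\frac{|p|}{h(p)}\quad\text{if $v$ is the top piece},
\qquad
\frac{h(p)}{h_\alpha}\cdot\frac{h_\beta}{h(p)}\cdot\frac{|v|}{h_\beta}
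\quad\text{otherwise}.
\]
In the second case $\beta$ is the type of the slot leading to $v$, and the last
factor comes from induction on the depth of $v$. Both products equal
$|v|/h_\alpha$, as claimed. Summing over $v$ shows that forgetting the mark
gives $\widehat\tau_\alpha$.

By~\eqref{eq:h}, one level of the recursion makes $O(1)$ draws of
$\widehat P_\alpha$ on average, at expected cost $O(\sqrt n)$. In particular
$\EE|p|=O(\sqrt n)$, so the ordinary trees of that level also have expected
total cost $O(\sqrt n)$. Each level is the last with probability
$\EE|P_\alpha|/h_\alpha\geq1/\bar h$. The expected number of levels is thus
$O(1)$.
\end{proof}

\section{Decomposition of planar graphs}\label{sec:decomp}

\subsection{Counting planar graphs}
Let $G(x,y)=\sum_k g_k(y)x^k$ be the total weight of all planar graphs. Let
$M_k(y)$ be the number of edges of a random planar graph on $k$ vertices, where
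a graph with $m$ edges has probability proportional to $y^m$.

\begin{theorem}[Gim\'enez and Noy {\cite[Theorems 1 and 3 and their proofs]{GN}}]
\label{thm:GN}
For each $y>0$ there are $c(y),\rho(y)>0$ such that
$g_k(y)\sim c(y)\,k^{-7/2}\rho(y)^{-k}$. For each $\mu\in(1,3)$ there is
$y=y(\mu)>0$ such that, as $k\to\infty$, the ratio $M_k(y)/k$ tends to $\mu$ in
probability and $\PP(M_k(y)=\lfloor\mu k\rfloor)=\Theta(k^{-1/2})$.
\end{theorem}

We fix $y>0$, on which implied constants may depend, and we put
\[
\rho=\rho(y),\qquad g_k=g_k(y),\qquad x=\big(1-\tfrac1{2n}\big)\rho .
\]

\subsection{From planar graphs to 3-connected graphs}
A \emph{block} is a single edge or a 2-connected planar graph. A \emph{network}
is a graph with two poles $0,\infty$ and at least one edge, which is a block
once the edge $0\infty$ is added if absent. A \emph{brick} is a network with
non-adjacent poles for which this addition gives a 3-connected graph with at
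least four vertices. We use the following classes, each at its own parameters.

\medskip
\begin{center}
\begin{tabular}{lll}
Class & Objects & Parameters\\ \hline
$\cG'$ & planar graphs with a root & $(x,y)$\\
$\cC'$, $\cC$ & connected planar graphs with, without a root & $(x,y)$\\
$\cB'$ & blocks with a root & $(z,y)$\\
$\cD$ & networks & $(z,y)$\\
$\cS$ & networks made of two networks in series & $(z,y)$\\
$\cN$ & networks not in $\cS$ & $(z,y)$\\
$\cH$ & bricks with each edge replaced by a network & $(z,y)$\\
$\cT$ & bricks & $(z,w)$
\end{tabular}
\end{center}
\medskip

\noindent Here $z=xC'(x,y)$ and $w=D(z,y)$; both are finite by
Lemma~\ref{lem:sizes} below. In the next statement, (ii) is the block
decomposition~\cite{HP}, and (iii)--(v) are Trakhtenbrot's
theorem~\cite{Tr,Wa}.

\begin{proposition}\label{prop:dec}
The classes $\cS$ and $\cH$ are disjoint, and each of the following
descriptions is a bijection.
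\begin{enumerate}
\item[(i)] A graph of $\cG'$ is a graph of $\cC'$ together with a set of graphs
of $\cC$.
\item[(ii)] A graph of $\cC'$ is a set of blocks glued at their roots, with a
graph of $\cC'$ attached by its root at each labelled vertex of these blocks.
\item[(iii)] A network is a non-empty parallel composition of an optional edge
$0\infty$ and a set of networks of $\cS\cup\cH$.
\item[(iv)] A network of $\cS$ is a network of $\cN$ followed in series by a
network of $\cD$.
\item[(v)] A network of $\cH$ is a brick with a network substituted for each
edge.
\end{enumerate}
Thus $G'=C'e^{C}$, $C'=e^{B'}$, $1+D=(1+y)e^{S+H}$, $S=zND$ and $H=T$.
\end{proposition}

In (v) the edges of the brick are oriented in any fixed way. The choice does
not affect sampling, since $\Gamma\cD$ is invariant under exchanging the poles.

\subsection{Bricks, dissections and binary trees}
A \emph{dissection} is a simple planar map bounded by a hexagon, with at least
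one inner vertex, whose inner faces are quadrangles and whose only 4-cycles are
face contours. It is rooted at an outer vertex, and properly coloured in black
and white with a black root. It is \emph{admissible} if the two halves of the
hexagon are the only paths of length~3 from the root to the opposite outer
vertex. This is tested in linear time by marking the neighbours of these two
vertices and scanning the edges.

A \emph{binary tree} is a rooted plane tree with at least one node, in which
each node has a left and a right child, each of them a node or a leaf. The
nodes are properly coloured in black and white, and the root may have either
colour.

\begin{theorem}[Fusy, Poulalhon and Schaeffer {\cite[Sections 3--5]{FPS}}]
\label{thm:FPS}
\mbox{}
\begin{enumerate}
\item[(a)] There is a linear-time map, the closure, which takes a binary tree
with $i$ black and $j$ white nodes and an element of $\{1,2,3\}$ to a
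dissection with $i$ black and $j$ white inner vertices. Each such dissection
has exactly $i+j+2$ preimages.
\item[(b)] There is a linear-time bijection from the admissible dissections
with these parameters to the rooted 3-connected planar maps with $i+3$ vertices
and $i+j+4$ edges.
\end{enumerate}
\end{theorem}

Let $\cJ$ be the class of dissections. They are unlabelled, and we give a
dissection with parameters $(i,j)$ the size $i+j+2$ and the weight $a^ib^j$,
where $a=zw$ and $b=w$.

Deleting the root edge of a rooted 3-connected map, and taking its ends as
poles, gives a brick. A rooted map has no non-trivial automorphism, and a
labelled 3-connected planar graph has exactly two embeddings in the oriented
sphere, by Whitney's theorem~\cite{Wh}. Therefore:
\begin{equation}\label{eq:whitney}
\parbox{0.82\textwidth}{each brick comes from exactly two pairs (admissible
dissection, labelling of the $i+1$ vertices other than the poles), and its
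monomial is $z^{i+1}w^{i+j+3}=zw^3\,a^ib^j$.}
\end{equation}

\subsection{Expected sizes}
For a class $\cA$, let $A[s]$ be the sum over $\gamma\in\cA$ of $|\gamma|^s$
times the weight of $\gamma$. Thus $A=A[0]$ and $\EE|\Gamma\cA|^s=A[s]/A$.

\begin{lemma}[Moments]\label{lem:sizes}
For $\cJ$ and for each class of the table,
\[
A=\Theta(1),\qquad A[5/4]=O(1),\qquad A[2]=O(\sqrt n).
\]
In particular $A[1]=\Theta(1)$ and $\EE|\Gamma\cA|=O(1)$.
\end{lemma}

\begin{proof}
We have $z\geq x\geq\rho/2$ and $w\geq y$. Any fixed object of $\cA$ thus has
weight $\Omega(1)$, so $A=\Omega(1)$. By Theorem~\ref{thm:GN},
\[
G'[s]=\sum_{k\geq1}k^{s+1}g_kx^{k-1}
=O\Big(\sum_{k\geq1}k^{s-5/2}e^{-k/(2n)}\Big),
\]
which is $O(1)$ for $s\leq5/4$ and $O(\sqrt n)$ for $s=2$. All other upper
bounds follow, from left to right, from the inequalities
\begin{gather*}
G'[s]\geq C'[s]\geq B'[s]\geq\tfrac12z^2y^2\,D[s],\\
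D[s]\geq H[s]\geq T[s]\geq\tfrac12\,3^{-s}zw^3a^3b^3\,J[s]
\end{gather*}
for $s\geq0$, together with $C[s]\leq xC'[s]$ and $\cN,\cS\subset\cD$. The
first inequality of each line is an inclusion of classes. We prove the other
four.

\emph{Blocks and bricks.} Attach a graph of $\cC'$ at each labelled vertex of a
rooted block. This yields distinct graphs of $\cC'$, accounts for the parameter
$z=xC'$, and does not decrease the size. Hence $C'[s]\geq B'[s]$. Substituting
networks for the edges of a brick gives $H[s]\geq T[s]$ in the same way.

\emph{Networks.} Label the two poles of a network and join both to a new root.
The result is a larger graph of $\cB'$, whose monomial has gained the factor
$z^2y^2$. It arises in two ways, according to the order of the poles.

\emph{Dissections.} Let $\delta$ be a dissection with outer vertices
$v_1,\dots,v_6$, rooted at $v_1$. Surround it by a new hexagon $u_1,\dots,u_6$,
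add the six spokes $u_\ell v_\ell$, and root at $u_2$. A 4-cycle through a new
vertex uses exactly two spokes, so it bounds one of the six new quadrangles.
The result is therefore a dissection, with parameters $(i+3,j+3)$, and it
determines $\delta$.

It is admissible. A path of length~3 from $u_2$ to $u_5$ that leaves the new
hexagon must be $u_2v_2v_5u_5$. But an edge $v_2v_5$ would split $\delta$ along
two 4-cycles, one of which would enclose an inner vertex. Finally, the
associated brick has $i+j+9>|\delta|$ edges, hence at least $|\delta|/3$
vertices by planarity. The last inequality now follows
from~\eqref{eq:whitney}.
\end{proof}

\section{Deriving an efficient sampler}

We now go up the chain. In each branching scheme below, the laws of the
assembled objects and the finiteness of the trees follow from
Proposition~\ref{prop:dec} and Section~\ref{sec:rules}. The assembly takes
linear time: one passes the poles, or the root, down the tree. All Poisson
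parameters are $O(1)$ by Lemma~\ref{lem:sizes}.

\subsection{Sampler for 3-connected planar graphs}

\begin{lemma}\label{lem:J}
The objects $\Gamma\cJ$ and $\Gamma\cT$ are fast.
\end{lemma}

\begin{proof}
Give the weight $a^ib^j$ to a binary tree with $i$ black and $j$ white nodes.
Let $\Rb$ and $\Rw$ be the total weights of the trees with a black root and
with a white root. By Theorem~\ref{thm:FPS}(a), $3(\Rb+\Rw)=J[1]<\infty$.
Decomposing at the root gives
\[
\Rb=a(1+\Rw)^2,\qquad \Rw=b(1+\Rb)^2 .
\]
Grow a tree node by node, as follows. The root is black with probability
$\Rb/(\Rb+\Rw)$. Each child of a black node is a node with probability
$\Rw/(1+\Rw)$ and a leaf otherwise, and symmetrically for a white node. By
induction, each tree has probability $a^ib^j/(\Rb+\Rw)$.

Apply the closure, with a uniform element of $\{1,2,3\}$. A dissection $\delta$
is obtained with probability $|\delta|\,a^ib^j/J[1]$, so we have drawn
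$\widehat{\Gamma\cJ}$. The cost is $O(L)$, where $L$ is the size of the output,
and $\EE L=J[2]/J[1]=O(\sqrt n)$.

To remove the bias, first draw $U$ uniformly in $(0,1)$, and abandon the trial
as soon as the number of nodes plus two exceeds $1/U$. The trial finishes if
and only if $U\leq1/L$, where $L$ is the size that the uninterrupted run would
have produced. It therefore returns $\delta$ with probability $a^ib^j/J[1]$,
and succeeds with probability $J/J[1]=\Omega(1)$. Its expected cost is at most
a constant times
\[
\EE\min(L,1/U)\leq\EE\big(L^{1/4}U^{-3/4}\big)=4\,J[5/4]/J[1]=O(1).
\]
Repeating it until success draws $\Gamma\cJ$ in expected time $O(1)$. Hence
$\Gamma\cJ$ is fast.

Now reject the non-admissible dissections and turn the others into bricks.
By~\eqref{eq:whitney} this gives $\Gamma\cT$, with acceptance probability
$2T/(zw^3J)=\Omega(1)$. Since $i+3\leq2|\delta|$, Lemma~\ref{lem:rej} applies.
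\end{proof}

\subsection{Sampler for 2-connected planar graphs}

\begin{lemma}\label{lem:B}
The objects $\Gamma\cD$ and $\Gamma\cB'$ are fast.
\end{lemma}

\begin{proof}
A \emph{bundle} is a Poisson list of parameter $S+H$ whose items are slots in
parallel between two poles. Each slot independently has type $\cS$ with
probability $S/(S+H)$ and type $\cH$ otherwise. In addition, the edge $0\infty$
is present with probability $y/(1+y)$. Consider the scheme with the following
pieces.
\begin{itemize}
\item Type $\cD$: a bundle, conditioned to contain an edge or a slot.
\item Type $\cN$: the same, further conditioned not to consist of just one slot
of type $\cS$.
\item Type $\cS$: a path $0,v,\infty$ whose two edges are slots of types $\cN$
and $\cD$.
\item Type $\cH$: the brick $\Gamma\cT$, with every edge a slot of type $\cD$.
\end{itemize}
A bundle filled with networks of the correct laws produces each network with
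density equal to its monomial divided by $(1+y)e^{S+H}=1+D$. The two
conditionings replace this denominator by $D$ and by $D-S=N$. The assembled
objects are thus $\Gamma\cD$, $\Gamma\cN$, $\Gamma\cS$ and $\Gamma\cH$.

We check the hypotheses of Lemma~\ref{lem:br}. The first two pieces are fast by
Lemma~\ref{lem:rej}, because a bundle that contains the edge is always
accepted. The third is deterministic, and the fourth is fast by
Lemma~\ref{lem:J}. This gives (a), and Lemma~\ref{lem:sizes} gives (c).

For (b), let the assembled network have $k$ labelled vertices. Each is created
by one piece of type $\cS$ or $\cH$. Such a piece, if it creates $u\geq1$
vertices, has size $u+2\leq3u$ and at most $3u$ slots. So these pieces have
total size between $k$ and $3k$, and there are at most $3k+1$ bundles, with at
most $k$ slots in all. The size of the tree is therefore $\Theta(k+2)$, and
$\Gamma\cD$ is fast.

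To obtain a rooted block, draw $\Gamma\cD$ and reject unless the poles are
adjacent. If they are, accept with probability $1/d$, where $d$ is the degree
of the pole $0$. Make $0$ the root and $\infty$ an ordinary vertex. A block
with root degree $d$ comes from $d$ networks, one for each neighbour of the
root, so its density is its monomial divided by $zD$. We obtain $\Gamma\cB'$.
The single edge is always accepted and has probability $y/D=\Omega(1)$, so
Lemma~\ref{lem:rej} applies.
\end{proof}

\subsection{Sampler for connected planar graphs}

\begin{lemma}\label{lem:C}
The objects $\Gamma\cC'$ and $\Gamma\cC$ are fast.
\end{lemma}

\begin{proof}
We use two types. A \emph{vertex} piece is a Poisson list of parameter $B'$,
whose items are slots of block type. A \emph{block} piece is $\Gamma\cB'$, with
a slot of vertex type at each labelled vertex. Both pieces are fast. By
Proposition~\ref{prop:dec}(ii), the tree of vertex type assembles into
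$\Gamma\cC'$. The tree of block type assembles into a graph of expected size at
most $\EE|\Gamma\cB'|\cdot\EE|\Gamma\cC'|=O(1)$.

Every piece has size one more than its number of slots, so the size of a tree
is less than twice its number of pieces. A graph with $k$ vertices comes from
$k$ or $k-1$ vertex pieces and fewer than $k$ block pieces. Hence
Lemma~\ref{lem:br} applies, and $\Gamma\cC'$ is fast.

Next, accept a graph $\gamma\leftarrow\Gamma\cC'$ with probability $1/|\gamma|$
and make its root an ordinary vertex. This gives $\Gamma\cC$, because a graph
has $|\gamma|$ possible roots. The one-vertex graph is always accepted and has
probability $1/C'=\Omega(1)$, so Lemma~\ref{lem:rej} applies.
\end{proof}

\subsection{Sampler for planar graphs}

\begin{proposition}\label{prop:G}
The object $\Gamma\cG'$ is fast.
\end{proposition}

\begin{proof}
We use three types. The pieces of types $\cC'$ and $\cC$ are $\Gamma\cC'$ and
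$\Gamma\cC$, without slots. The piece of type $\cG'$ is a Poisson list of
parameter $C$ of slots of type $\cC$, with one more slot of type $\cC'$. By
Proposition~\ref{prop:dec}(i), its tree assembles into $\Gamma\cG'$. The size
of that tree is the number of vertices plus the number of components. So
Lemma~\ref{lem:br} applies, with (a) given by Lemma~\ref{lem:C} and (c) by
Lemma~\ref{lem:sizes}.
\end{proof}

\begin{remark}[Calls to the oracle]\label{rk:oracle}
Besides $\Rb$, $\Rw$, $G$ and the total weights of the classes of the table,
the samplers use only the numbers $h_\alpha$ of the three schemes. The
exponentials needed for the Poisson laws are $(1+D)/(1+y)$, $C'$ and $G$.
By~\eqref{eq:h},
\[
h_\alpha=\EE|P_\alpha|+\sum_\beta m_{\alpha\beta}h_\beta,
\]
where $m_{\alpha\beta}$ is the mean number of slots of type $\beta$ in
$P_\alpha$. The matrix $(m_{\alpha\beta})$ strictly decreases each coordinate
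of the positive vector $(h_\alpha)$. Its spectral radius is therefore less
than~$1$, and this linear system determines the $h_\alpha$. Its coefficients
are rational expressions in the parameters, the total weights, and
$\partial_zT$, $\partial_wT$, $\partial_zB'$, $\partial_xC'$. So the
preprocessing takes $O(1)$ oracle calls and operations.
\end{remark}

\section{The targetted samplers for planar graphs}

All four samplers repeat the following procedure until its output has the
required numbers of vertices and edges.

\medskip
\noindent\fbox{\begin{tabular}{ll}
\textsc{Trial}:& $\gamma\leftarrow\widehat{\Gamma\cG'}$;\\
& forget the root and label all vertices uniformly at random;\\
& return $\gamma$.
\end{tabular}}
\medskip

By Proposition~\ref{prop:G}, a trial has expected cost $O(\sqrt n)$. It returns
a given planar graph with $k\geq1$ vertices and $m$ edges with probability
\begin{equation}\label{eq:law}
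\frac{k^2\,x^{k-1}y^m}{k!\;G'[1]},
\end{equation}
where one factor $k$ comes from the bias and the other from the choice of the
root. For $1\leq k\leq n$ we have $(x/\rho)^k\geq1/2$. Hence
Theorem~\ref{thm:GN} and Lemma~\ref{lem:sizes} give, uniformly in this range,
\begin{equation}\label{eq:hit}
\PP(|\gamma|=k)=\frac{k^2g_kx^{k-1}}{G'[1]}=\Omega(n^{-3/2}).
\end{equation}
The expected time of each sampler is the expected cost of a trial divided by
its probability of success.

\subsection{Samplers according to the number of vertices}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $y=1$. By~\eqref{eq:law}, the output is uniform given its size. For
$\fA_n$, a trial succeeds with probability $\Omega(n^{-3/2})$, so the expected
time is $O(n^2)$. The interval $[n(1-\epsilon),n]$ contains at least
$\epsilon n$ positive integers. By~\eqref{eq:hit}, a trial of
$\fA_{n,\epsilon}$ succeeds with probability $\Omega(\epsilon n^{-1/2})$, so
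the expected time is $O(n/\epsilon)$.
\end{proof}

\subsection{Samplers according to the numbers of vertices and edges}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $y=y(\mu)$. By~\eqref{eq:law}, the output is uniform given $(k,m)$, and
given $k$ its number of edges has the law of $M_k(y)$. By~\eqref{eq:hit} and
Theorem~\ref{thm:GN}, a trial of $\overline{\fA}_{n,\mu}$ succeeds with
probability $\Omega(n^{-3/2}\cdot n^{-1/2})$. The expected time is therefore
$O_\mu(n^{5/2})$.

For $n$ large enough in terms of $\mu$ and $\epsilon$, every
$k\geq n(1-\epsilon)$ satisfies
$\PP(|M_k(y)/k-\mu|\leq\epsilon\mu)\geq1/2$. A trial of
$\overline{\fA}_{n,\mu,\epsilon}$ then succeeds with probability
$\Omega(\epsilon n^{-1/2})$, where the constant depends only on $\mu$. The
expected time is $O_\mu(n/\epsilon)$.
\end{proof}

\end{document}
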